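\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,enumitem}
\usepackage[a4paper,margin=2.8cm]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\op}[1]{\mathsf{#1}}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\ord}{\operatorname{ord}}
\title[Coefficients of eigenpolynomials]{Coefficients of eigenpolynomials
and recurrences of fixed length}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
This paper gives a short and elementary proof of Castillo's classification
of the eigenpolynomials of a differential operator that satisfy a
recurrence of fixed order $m\ge3$. Such a sequence is a rational
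bispectral Darboux transform of one of Horozov's families, and the
operator has order $m\deg\lambda$, where $\lambda(n)$ is the eigenvalue.
The coefficients of the polynomials are treated as rational functions of
the degree. After division by explicit products they have a common
denominator, and their generating function is an exponential times a
rational function. The exponential gives the source family, and the
numerator gives the Darboux factor. The description of the irreducible
families of recurrence order at least three follows.
\end{abstract}
\maketitle
\tableofcontents

\section{The recurrence problem}

A sequence of monic polynomials may diagonalize a differential operator
and, at the same time, turn multiplication by $x$ into a band matrix.
Horozov, Shapiro and Tater asked when this happens
\cite[Problem~2]{hst}. For recurrences with at least four terms, Castillo
proved that every such sequence is a Darboux transform of an explicit
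family \cite[Theorem~1.1]{castillo}. The proof given here reads that family
and the transformation directly from the coefficients of the polynomials.
It assumes only linear algebra and the basic facts about linear
differential equations.

\subsection{The problem and the transformations}

The definitions are those of \cite{castillo}. Put $\partial=d/dx$ and
$\op E=x\partial$. A \emph{solution} consists of monic polynomials
$P=(P_n(x))_{n\ge n_0}$, $\deg P_n=n$, and a nonscalar operator
$\op L\in\CC[x][\partial]$ such that, for all large $n$,
\begin{equation}\label{eq:problem}
 \op LP_n=\lambda_nP_n,\qquad
 xP_n=P_{n+1}+\sum_{s=0}^{w}b_s(n)P_{n-s}.
\end{equation}
Here $\lambda_n,b_s(n)\in\CC$, and $w\ge0$ is taken as small as possible.
The number $m=w+1$ is the \emph{recurrence order}.

A \emph{difference operator} will mean a finite sum
$\sum_ir_i(n)\op T^i$, with $i\in\ZZ$, $r_i\in\CC(n)$ and
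$(\op Tv)_n=v_{n+1}$. The lowest shifts $i$ add in a product, so these
operators form a domain. Let $\psi=(\psi_n)$ be monic, with
$\deg\psi_n=n$. A nonzero difference operator takes $\psi$ to a sequence
of unbounded degree, and a nonzero differential operator annihilates only
finitely many $\psi_n$. Either kind of operator is therefore determined by
its action on $\psi$ at large indices. The \emph{Fourier algebra} of
$\psi$ is the set of $\op C\in\CC(x)[\partial]$ that act on $\psi$, at
large indices, as a difference operator. That operator is written
$\op b^{-1}(\op C)$.

Suppose that $x\psi=\op J\psi$ and $xP=\widehat{\op J}P$ for difference
operators $\op J,\widehat{\op J}$. A \emph{spectral Darboux step} from the
source $\psi$ to $P$ starts from a factorization
$\op C=\op V\theta(x)^{-1}\op F$. The operators $\op C,\op V,\op F$ and the
nonconstant polynomial $\theta$ must lie in the Fourier algebra of $\psi$,
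and $\op b^{-1}(\op C)$ must be a nonconstant function of $n$. It is
further required that
\begin{equation}\label{eq:darboux}
 P=\op A\psi,\qquad \widehat{\op J}\op A=\op A\op J,\qquad
 \theta(\op J)=\op B\op A,\qquad \theta(\widehat{\op J})=\op A\op B,
\end{equation}
where $\op A=\alpha(n)^{-1}\op b^{-1}(\op F)$, $0\ne\alpha\in\CC(n)$, and
$\op B$ is a difference operator. The operator $\op F$ is the
\emph{forward factor}.

A finite rational bispectral Darboux transformation is a finite chain of
such steps and of elementary steps. The latter satisfy \eqref{eq:darboux}
with $\theta(x)=x-a$ and triangular $\op A,\op B$. The \emph{minimum
order} of $P$ is the least order of an operator $\op L$ that makes it a
solution. A solution is \emph{Darboux irreducible} if no chain leads to it
from a solution of smaller minimum order.

\subsection{Main results}

\begin{theorem}[Castillo]\label{thm:main}
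Let $P,\op L$ be a solution of recurrence order $m\ge3$. There is a
nonconstant polynomial $\lambda$ with $\lambda_n=\lambda(n)$ for large
$n$, and $\ord\op L=m\deg\lambda$. After a translation of $x$, there are
nonconstant polynomials $g,q$ with
$$
 g(0)=q(0)=0,\qquad (\deg g)(\deg q)=m,\qquad g(j)\ne0\quad(j=1,2,\dots),
$$
such that $\op G=x^{-1}g(\op E)$ and $\op K=\op E+q(\op G)$ have the
following properties.
\begin{enumerate}[label=\textup{(\roman*)}]
\item The operator $\op K$ belongs to $\CC[x][\partial]$ and has order
$m$. For each $n\ge0$ it has a monic eigenpolynomial $\psi_n$ of degree
$n$, with eigenvalue $n$. These polynomials satisfy, in every degree, a
recurrence of order $m$ whose last coefficient does not vanish for
$n\ge m-1$.
\item There are an operator $\op F\in\CC\langle\op E,\op G\rangle$ and a
polynomial $\alpha\ne0$ such that $\op F\psi_n=\alpha(n)P_n$ for all large
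$n$, and $\op L\op F=\op F\lambda(\op K)$.
\item A single spectral Darboux step, with forward factor $\op F$ and with
$\theta$ a power of $x$, leads from $\psi$ to $P$.
\end{enumerate}
\end{theorem}

In recurrence order at least three, the order equality and the normal form
of \cite[Theorems~1.2 and~1.3]{castillo} are consequences.

\begin{corollary}\label{cor:irreducible}
In Theorem~\ref{thm:main}, let $\op L$ have the minimum order. The
following are equivalent.
\begin{enumerate}[label=\textup{(\alph*)}]
\item The solution is Darboux irreducible.
\item $\ord\op L=m$.
\item After a translation of $x$ and an affine change of the eigenvalue,
$\op L=\op E+q\bigl(x^{-1}\tilde g(\op E)\bigr)$ for nonconstant
polynomials $q,\tilde g$ with $q(0)=0$.
\end{enumerate}
\end{corollary}

The theorem comes from one formula. If $P_n=\sum_jv_j(n)x^{n-j}$, then
\begin{equation}\label{eq:key}
 \sum_{j\ge0}\frac{v_j(n)}{g(n)g(n-1)\cdots g(n-j+1)}\,z^j
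 =\frac{\Pi(n,z)}{\alpha(n)}\,e^{Q(z)}
\end{equation}
with polynomials $\Pi,\alpha,Q$. The polynomial $g$ is given explicitly,
in \eqref{eq:g}, by the exponents of $\op L$ at the origin.
Section~\ref{sec:newton} chooses the origin and provides the degree bound
that controls the left side at $n=\infty$. Section~\ref{sec:poles} shows
that its coefficients have a common denominator $\alpha$.
Section~\ref{sec:sources} deduces \eqref{eq:key} and the theorem.

\subsection{Earlier results}

The sources $\psi$ and their recurrences are due to Horozov
\cite{horozov}, and the bispectral Darboux factorizations to Bakalov,
Horozov and Yakimov \cite{bhy}. Special cases of the problem were settled
in \cite{hst,abst}. Castillo and Shapiro treated three-term recurrences
\cite{cs}.

The proof of Theorem~\ref{thm:main} in \cite{castillo} first solves
$\lambda(\op N)=\op L$ in the division ring of differential operators, and
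obtains $\ord\op L=m\deg\lambda$ from a simple differential module. It
then passes to an auxiliary operator with rational coefficients. A chain
of Darboux transformations, controlled by formal solutions at infinity and
monodromy at zero, brings that operator to normal form
\cite[Lemma~6.2]{castillo}. Two further corrections restore the degree
labels and the Fourier algebra \cite[Lemma~6.3]{castillo}. None of these
steps occurs below, and the order identity comes last, as a consequence of
$\op L\op F=\op F\lambda(\op K)$.

Several ingredients are taken from \cite{castillo} and are proved again
here. The identity \eqref{eq:ad} is contained in Lemma~2.6 of that paper.
It is an ad-condition of the kind introduced by Duistermaat and Gr\"unbaum
\cite{dg}. Section~\ref{sec:newton} condenses the Newton polygon argument
of \cite[Lemmas~5.1--5.2 and Theorem~5.3]{castillo}, which uses Dixmier's
weighted symbols \cite{dixmier}. That the poles of the $v_j$ lie in
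finitely many classes modulo $\ZZ$ is \cite[Lemma~7.2]{castillo}. The
passage from (ii) to (iii) follows \cite[Section~6.2]{castillo}. The test
in \cite[Theorem~1.4]{castillo}, which decides whether a given $\op F$
produces a solution, is a separate statement and is not reproved.

A coefficient formula equivalent to \eqref{eq:key} is derived from the
classification in \cite[Section~6.3]{castillo}. The new contribution is
its direct proof, in Lemma~\ref{lem:zeros} and
Propositions~\ref{prop:denominator} and~\ref{prop:generating}. The plan is
suggested by Wilson's work on bispectral algebras of rank one
\cite{wilson}, where the wave function is shown to be an exponential times
a rational function.

\section{Coefficients and commutators}

Fix a solution of recurrence order $m=w+1\ge3$. Put $r=\ord\op L$ and
$b_{-1}=1$, and let $[z^j]$ denote extraction of a coefficient. A
differential operator with Laurent polynomial coefficients is uniquely a
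finite sum $\sum_ix^{-i}p_i(\op E)$ with $p_i\in\CC[z]$, and its order is
$\max_i\deg p_i$. It lies in $\CC[x][\partial]$ exactly when
\begin{equation}\label{eq:polynomial}
 p_i(0)=p_i(1)=\dots=p_i(i-1)=0\qquad(i\ge1).
\end{equation}

\begin{lemma}\label{lem:coefficients}
One has $\op L=\sum_{i=0}^{\kappa}x^{-i}p_i(\op E)$, where $\kappa\ge1$,
$p_\kappa\ne0$, and $\lambda=p_0$ is nonconstant, with
$\lambda_n=\lambda(n)$ for large $n$. For $a,j\ge0$ define polynomials
$p_{a,j}$ and $D_j$ by
$$
 \op L^a=\sum_{j\ge0}x^{-j}p_{a,j}(\op E),\qquad
 D_j(n)=\prod_{i=1}^j\bigl(\lambda(n)-\lambda(n-i)\bigr).
$$
There are rational functions $v_j$ such that
$P_n=\sum_{j=0}^nv_j(n)x^{n-j}$ for all large $n$, and
\begin{equation}\label{eq:ideal}
 D_jv_j\in\sum_{a\ge0}\CC[n]\,p_{a,j}.
\end{equation}
For large $n$ the $b_s$ are rational functions, and $b_w\ne0$. With
$v_j=0$ for $j<0$, the following identities hold in $\CC(n)$:
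\begin{align}
 \bigl(\lambda(n)-\lambda(n-j)\bigr)v_j(n)
   &=\sum_{i=1}^{\kappa}p_i(n-j+i)\,v_{j-i}(n),\label{eq:v-diff}\\
 v_j(n)&=\sum_{s=-1}^{w}b_s(n)\,v_{j-1-s}(n-s).\label{eq:v-rec}
\end{align}
\end{lemma}

\begin{proof}
If $i$ is the least index with $p_i\ne0$, the leading term of $\op LP_n$
is $p_i(n)x^{n-i}$ for large $n$. Hence $i=0$ and $\lambda_n=p_0(n)$. A
constant $p_0$ is excluded by the same argument applied to $\op L-p_0$.

For large $n$ one has $|\lambda(n)|>|\lambda(i)|$ whenever $0\le i<n$, so
$D_j(n)\ne0$ for all $j\le n$. The operator
$\prod_{i=1}^j(\op L-\lambda(n-i))$ multiplies $P_n$ by $D_j(n)$ and takes
$x^n-P_n$ to a polynomial of degree below $n-j$. Therefore
$$
 D_j(n)\,[x^{n-j}]P_n
 =[x^{n-j}]\prod_{i=1}^j\bigl(\op L-\lambda(n-i)\bigr)x^n.
$$
The right side is a combination of the $p_{a,j}(n)$ with coefficients
polynomial in $n$. This defines $v_j$ and proves \eqref{eq:ideal}. If
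$\kappa=0$, it gives $P_n=x^n$ and $m=1$; so $\kappa\ge1$. Comparing
coefficients in \eqref{eq:problem} gives \eqref{eq:v-diff} and
\eqref{eq:v-rec} for large $n$. Since $v_0=1$, the cases $j=1,\dots,w+1$
of \eqref{eq:v-rec} show that $b_0,\dots,b_w$ are rational. Minimality of
$w$ gives $b_w\ne0$.
\end{proof}

Put $d=\deg\lambda$, and scale $\op L$ so that $\lambda$ is monic. An
element of a $\CC[x][\partial]$-module is \emph{$\op L$-finite} if it lies
in a finite-dimensional subspace stable under $\op L$. Equivalently, a
nonzero polynomial in $\op L$ annihilates it.

\begin{lemma}\label{lem:ad}
Put $\op X_0=x$ and $\op X_{l+1}=[\op L,\op X_l]$. There are $N\ge1$ and
polynomials $\gamma_l$ with
\begin{equation}\label{eq:ad}
 \op X_N+\sum_{l=1}^N\op X_{N-l}\,\gamma_l(\op L)=0,\qquad
 \deg\gamma_l\le l(1-1/d).
\end{equation}
In every $\CC[x][\partial]$-module, the $\op L$-finite elements form a
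subspace stable under $\op L$ and $x$.
\end{lemma}

\begin{proof}
The polynomial $\delta_s(n)=\lambda(n-s)-\lambda(n)$ has degree below $d$,
and $\op X_lP_n=\sum_sb_s(n)\delta_s(n)^lP_{n-s}$ for large $n$. Counting
roots with multiplicity, write
$$
 \prod_{s=-1}^w\ \prod_{\lambda(\zeta)=y}\bigl(S-\delta_s(\zeta)\bigr)
 =S^N+\sum_{l=1}^N\gamma_l(y)S^{N-l}.
$$
The $\gamma_l$ are symmetric in the roots $\zeta$, hence polynomial in
$y$. The estimate $\zeta=O(|y|^{1/d})$ bounds their degrees. The product
vanishes for $y=\lambda(n)$ and $S=\delta_s(n)$. Thus the operator in
\eqref{eq:ad} annihilates $P_n$ for large $n$, and is zero.

If a finite-dimensional space $W$ is stable under $\op L$, so is
$\sum_{l<N}\op X_lW$, by \eqref{eq:ad} and
$\op L\op X_l=\op X_{l+1}+\op X_l\op L$. This space contains $xW$.
\end{proof}

\section{The Newton polygon}\label{sec:newton}

For $t\in\mathbb Q$, give $x^{-i}\op E^j$ the weight $j-ti$. Let
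$\eta\ge d$ be the largest weight of a term of $\op L$, and put
$$
 h(x,\xi)=\sum_{j-ti=\eta}\bigl([z^j]p_i\bigr)x^{-i}\xi^j,\qquad
 f(u)=h(1/u,1).
$$

\begin{lemma}\label{lem:edge}
Suppose that $\eta>d$ and that $f$ has a root $u_0\ne0$ of multiplicity
$\mu<\eta$. If $t=0$, then $\eta/(\eta-\mu)$ is an integer. If $t\ne0$,
then $-t\mu/(\eta-\mu)$ is a positive integer.
\end{lemma}

\begin{proof}
By the rule $p(\op E)x=xp(\op E+1)$, commutation with $\op L$ raises
weights by at most $\eta-1$. On the terms of highest weight, with $\xi$
in place of $\op E$, it acts as the vector field
$H=xh_\xi\partial_x-xh_x\partial_\xi$. So $\op X_l$ has weight at most
$t+l(\eta-1)$, and its part of that weight is $H^lx$. The weight of
$\gamma_l(\op L)$ is at most $l\eta(1-1/d)<l(\eta-1)$. Hence
\eqref{eq:ad} gives $H^Nx=0$.

For $u$ in a small sector with vertex $u_0$, consider the curve
$$
 x=u^{-1}f(u)^{-t/\eta},\qquad \xi=f(u)^{-1/\eta}.
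$$
On it each monomial $x^{-i}\xi^j$ of $h$ equals $u^i/f$, so
$xh_x=-uf'/f$ and $\xi h_\xi=\eta+tuf'/f$. Consequently $H$ is tangent to
the curve and acts on it as $-\eta uf^{1/\eta}\,d/du$. The equation
$H^Nx=0$ now says that the nonconstant function $x(u)$ is a polynomial in
$$
 s(u)=\int_{u_0}^u\frac{dv}{vf(v)^{1/\eta}}
 \sim C(u-u_0)^{1-\mu/\eta},\qquad C\ne0.
$$
Thus $x(u)$ has a finite limit at $u_0$, and $x(u)-x(u_0)$ vanishes to an
order which is a positive integer multiple of $1-\mu/\eta$. By the formula
for $x(u)$, this order is $1$ if $t=0$, and $-t\mu/\eta$ otherwise.
\end{proof}

\begin{proposition}\label{prop:newton}
After a translation of $x$,
\begin{equation}\label{eq:newton}
 \deg p_i<d+\frac{i}{\kappa}\deg p_\kappa\qquad(1\le i\le\kappa).
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{eq:polynomial}, $\deg p_i\ge i$ when $p_i\ne0$. The case $r=d$
is therefore clear, so let $r>d$. Translations take solutions to
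solutions and preserve $r$, $\lambda$ and $m$.

For $t=0$ one has $\eta=r$, and the coefficient of $\partial^r$ in
$\op L$ is $x^rf(1/x)$. It has degree below $r$. Translate first so that
it does not vanish at zero. By Lemma~\ref{lem:edge}, the multiplicity
$\mu$ of any of its roots satisfies $(r-\mu)\mid r$, whence $\mu\ge r/2$.
So there is at most one root. After a second translation the coefficient
is a constant times $x^{r-\kappa_0}$, with $\kappa_0\mid r$. Then
$(\kappa_0,r)$ is the unique highest vertex of the convex hull of the
points $(i,\deg p_i)$.

Suppose that $\kappa>\kappa_0$. The upper edge to the right of this vertex
has a slope $t<0$ and ends at a point $(i,\deg p_i)$. For this $t$ one has
$\eta=r-t\kappa_0>r$, and $f$ has a nonzero root, of multiplicity
$\mu\le i-\kappa_0$. Now
$$
 (1-t)\mu\le(1-t)(i-\kappa_0)=i-\kappa_0+r-\deg p_i<r<\eta .
$$
Thus $0<-t\mu<\eta-\mu$, contrary to Lemma~\ref{lem:edge}. Hence
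$\kappa=\kappa_0$ and $\deg p_\kappa=r$.

The upper edge to the left of the vertex has a slope $t$ with
$0<t\le(r-d)/\kappa$, and for this slope $\eta=r-t\kappa$. Suppose that
$\eta>d$, so that $f(0)=0$. Let $b$ be the denominator of $t$. The
polynomial $f$ has degree $\kappa$ and at least two terms, with exponents
congruent modulo $b$. It therefore has a nonzero root, of multiplicity
$\mu<\kappa/b$. Since $r/\kappa$ is an integer greater than $t$, one has
$\eta=\kappa(r/\kappa-t)\ge\kappa/b>\mu$. Lemma~\ref{lem:edge} then gives
$t<0$, a contradiction. So $\eta=d$, and
$\deg p_i\le d+ti<d+ir/\kappa$ for $i\ge1$.
\end{proof}

This translation is fixed from now on.

\section{Zeros and poles of the coefficients}\label{sec:poles}

A \emph{class} will mean a coset of $\ZZ$ in $\CC$, ordered by real part.
In each class containing roots of $p_\kappa$, let $\rho$ be the least root
and $n_\rho$ the number of roots, counted with multiplicity. Put
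$\sigma_\rho=\lceil n_\rho/\kappa\rceil$. Since $p_\kappa(0)=0$, one of the
numbers $\rho$ is an integer $\rho_0\le0$. Define
\begin{equation}\label{eq:g}
 g(z)=\frac{z}{z-\rho_0}\prod_\rho(z-\rho)^{\sigma_\rho},\qquad
 g_j(z)=\prod_{i=0}^{j-1}g(z-i),\qquad \Gamma_j=\frac{v_j}{g_j},
\end{equation}
and $\Gamma_j=0$ for $j<0$. The monic polynomial $g$ vanishes at zero, has
no positive integer root, and has degree at least $(\deg p_\kappa)/\kappa$.
Put
$$
 \tau_i=\frac{p_i}{g_i},\qquad
 \tilde b_s(n)=\frac{g(n+1)b_s(n)}{g_{s+1}(n+1)}.
$$
Equations \eqref{eq:v-diff} and \eqref{eq:v-rec} become
\begin{align}
 \bigl(\lambda(n)-\lambda(n-j)\bigr)\Gamma_j(n)
  &=\sum_{i=1}^{\kappa}\tau_i(n-j+i)\,\Gamma_{j-i}(n),\label{eq:diff}\\
 g(n+1-j)\,\Gamma_j(n)
  &=\sum_{s=-1}^{w}\tilde b_s(n)\,\Gamma_{j-1-s}(n-s),\label{eq:rec}
\end{align}
and \eqref{eq:newton} gives
\begin{equation}\label{eq:growth}
 \tau_i(n)=O(n^{d-1})\quad\text{as }n\to\infty\qquad(1\le i\le\kappa).
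\end{equation}

\subsection{Formal solutions at the origin}

Let $\ell$ stand for $\log x$, and put
$\mathcal M_\nu=x^\nu\CC[[x]][\ell]$ for $\nu\in\CC$. The union of the
$\mathcal M_\nu$ over a class is a $\CC[x][\partial]$-module, in which
$$
 p(\op E)\bigl(x^\nu\phi(\ell)\bigr)=x^\nu p(\nu+\partial_\ell)\phi(\ell).
$$
The operator $\partial_\ell$ commutes with this action. For $\phi\ne0$,
the right side is zero exactly when $p$ vanishes at $\nu$ to an order
greater than $\deg\phi$. Put
$$
 I_a(z)=\prod_{i=0}^{a-1}p_\kappa(z-i\kappa).
$$
The first lemma is the method of Frobenius.

\begin{lemma}\label{lem:frobenius}
Let $\chi$ be a monic polynomial of degree $a\ge1$, and let
$0\ne\phi\in\CC[\ell]$. The equation $\chi(\op L)y=0$ has a solution
$y\in x^\nu\phi(\ell)+\mathcal M_{\nu+1}$ if and only if $I_a$ vanishes at
$\nu$ to an order greater than $\deg\phi$.
\end{lemma}

\begin{proof}
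Since $\kappa\ge1$, the lowest component of $\chi(\op L)$ is
$x^{-a\kappa}I_a(\op E)$. Let $y=\sum_{i\ge0}x^{\nu+i}\phi_i(\ell)$, with
$\phi_0=\phi$. The first equation is $I_a(\nu+\partial_\ell)\phi=0$. Each
later one prescribes $I_a(\nu+i+\partial_\ell)\phi_i$ in terms of
$\phi_0,\dots,\phi_{i-1}$, and can be solved in $\CC[\ell]$. The largest
degree in $\ell$ increases only at the finitely many $i$ with
$I_a(\nu+i)=0$, so it stays bounded.
\end{proof}

\begin{lemma}\label{lem:zeros}
There is a polynomial $\beta\ne0$ such that $g_j$ divides $\beta p_{a,j}$
for all $a,j\ge0$. Consequently
\begin{equation}\label{eq:resonance}
 \beta D_j\Gamma_j\in\CC[n]\qquad(j\ge0).
\end{equation}
\end{lemma}

\begin{proof}
Fix one of the numbers $\rho$, and work in the module of its class. No
$I_a$ has a root in this class below $\rho$. By
Lemma~\ref{lem:frobenius}, all $\op L$-finite elements lie in
$\mathcal M_\rho$.

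Among the $n_\rho$ roots of $p_\kappa$ in the class, at least
$\sigma_\rho$ are congruent modulo $\kappa$. For large $a$, the greatest
of these is a root of $I_a$ of multiplicity at least $\sigma_\rho$. Hence
there is an $\op L$-finite element $y$ of degree at least $\sigma_\rho-1$
in $\ell$. The elements $y_i=\partial_\ell^iy$ are also $\op L$-finite, and
their degrees in $\ell$ take every value from that of $y$ down to zero. So
$x^\rho\ell^{\sigma_\rho-1}$ is a combination of them over the field
$\CC((x))$. For every sufficiently large $\nu$ in the class, it follows
that
$$
 x^\nu\ell^{\sigma_\rho-1}=\sum_if_i(x)\,y_i,\qquad f_i\in\CC[[x]].
$$

Let $\nu$ be such a point, and let $a\ge0$ be arbitrary. Truncate the
$f_i$ modulo $x^{a\kappa}$. By Lemma~\ref{lem:ad}, this writes
$x^\nu\ell^{\sigma_\rho-1}$ as an $\op L$-finite element plus an element
of $\mathcal M_{\rho+a\kappa}$. The operator $\op L^a$ sends both into
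$\mathcal M_\rho$. Thus
$$
 \sum_jx^{\nu-j}\,p_{a,j}(\nu+\partial_\ell)\,\ell^{\sigma_\rho-1}
 \in\mathcal M_\rho,
$$
and $p_{a,j}$ vanishes at $\nu$ to order at least $\sigma_\rho$ whenever
$\nu-j<\rho$.

At any point $\nu$ of the class, the order of $g_j$ is the number of roots
of $g$ among $\nu-j+1,\dots,\nu$. It is at most $\sigma_\rho$, and it is
zero if $\nu<\rho$. If $\nu-j\ge\rho$, only the simple root $0$ can
contribute. In that case $\nu$ is an integer with $0\le\nu<j$, and
$p_{a,j}(\nu)=0$ by \eqref{eq:polynomial}. So the poles of $p_{a,j}/g_j$
lie in a finite set independent of $a$ and $j$, and their orders are at
most $\deg g$. This gives $\beta$, and \eqref{eq:resonance} follows from
\eqref{eq:ideal}.
\end{proof}

\subsection{The common denominator}

\begin{proposition}\label{prop:denominator}
There is a polynomial $\alpha\ne0$ such that $\alpha\Gamma_j$ is a
polynomial for every $j$.
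\end{proposition}

\begin{proof}
For $\nu\in\CC$, let $\omega(\nu)\ge0$ be the largest order of a pole of
any $\Gamma_j$ at $\nu$. It is finite by \eqref{eq:resonance}, because
$\lambda(\nu)=\lambda(\nu-i)$ for only finitely many $i$. The assertion is
that $\omega$ has finite support.

On any class, $|\lambda|^2$ is a nonconstant real polynomial in the real
part. So $|\lambda|$ increases strictly to infinity towards both ends of
the class. By \eqref{eq:resonance}, $\omega$ vanishes far to the left.
Solving \eqref{eq:rec} for the term $s=-1$ gives
$$
 \omega(\nu+1)\le\max\{\omega(\nu),\dots,\omega(\nu-w)\}
$$
for all $\nu$ outside a finite subset of $\CC$. Hence $\omega$ is bounded
on each class, and is zero on all but finitely many classes. It remains to
show that it vanishes far to the right.

Suppose that on some class $\omega_*=\limsup_{\nu\to+\infty}\omega(\nu)$
is positive. Only points $\nu$ far to the right are considered. At these
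points $\omega(\nu)\le\omega_*$, all $\tilde b_s$ are regular, and
$\beta\tilde b_w$ is nonzero. Call $\nu$ \emph{extremal} if
$\omega(\nu)=\omega_*$. For an extremal $\nu$, let $j$ be the first index
for which $\Gamma_j$ has a pole of order $\omega_*$ at $\nu$, and put
$\nu'=\nu-j$.

By \eqref{eq:resonance}, $\lambda(\nu-i)=\lambda(\nu)$ for some $i$ with
$1\le i\le j$. The growth of $|\lambda|$ then forces $\nu-i\to-\infty$,
and hence $\nu'\to-\infty$, as $\nu\to+\infty$. So one may assume that the
coefficients $\tau_i(n-j+i)$ in \eqref{eq:diff} are regular at $n=\nu$.
The right side of \eqref{eq:diff} then has pole order below $\omega_*$,
and therefore
\begin{equation}\label{eq:reflection}
 \lambda(\nu')=\lambda(\nu).
\end{equation}
By the monotonicity of $|\lambda|$ at the two ends, $\nu'$ is a strictly
decreasing function of the extremal point $\nu$.

With the same $\nu$ and $j$, write \eqref{eq:rec} in the form
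$$
 g(n-j)\,\Gamma_{j+w+1}(n+w)
 =\sum_{i=0}^{w+1}\tilde b_{w-i}(n+w)\,\Gamma_{j+i}(n+i).
$$
The term $i=0$ has a pole of order $\omega_*$ at $n=\nu$. No term with
$i\ge1$ has one, since $\nu+i$ would then be extremal with
$(\nu+i)'\ge\nu'$. So the left side has a pole of order $\omega_*$. This
means that $\nu+w$ is extremal and $(\nu+w)'\ge\nu'-1$. By strict
decrease, $(\nu+w)'=\nu'-1$. Iteration and \eqref{eq:reflection} give
$$
 \lambda(\nu+lw)=\lambda(\nu'-l)\qquad(l=0,1,2,\dots).
$$
The leading coefficients in $l$ give $w^d=(-1)^d$, which is impossible
for $w\ge2$.
\end{proof}

The last line is the only place where $m\ge3$ is needed rather than
$m\ge2$. Theorem~\ref{thm:main} therefore also holds for $m=2$, unless
$\lambda(z)=\lambda(\zeta-z)$ identically for some $\zeta\in\CC$.

\section{Polynomial sources and the Darboux step}\label{sec:sources}

\subsection{The generating function}

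\begin{proposition}\label{prop:generating}
There are polynomials $Q,\pi_0,\dots,\pi_D$, with $Q(0)=0$, such that
$$
 \sum_{j\ge0}\alpha(n)\Gamma_j(n)z^j=e^{Q(z)}\sum_{l=0}^Dn^l\pi_l(z).
$$
\end{proposition}

\begin{proof}
For $j\ge1$, the polynomial $\lambda(n)-\lambda(n-j)$ has leading term
$djn^{d-1}$. By \eqref{eq:diff}, \eqref{eq:growth} and induction, each
$\Gamma_j$ is bounded at infinity. So the polynomials $\alpha\Gamma_j$ have
degree at most $D=\deg\alpha$, and the series on the left is
$$
 \Phi=\sum_{l=0}^Dn^l\phi_l(z),\qquad \phi_l\in\CC[[z]].
$$
Let $\vartheta=z\partial_z$, which multiplies $z^j$ by $j$. Equation
\eqref{eq:diff} says that $\Phi$ is annihilated by
$$
 \lambda(n)-\lambda(n-\vartheta)-\sum_{i=1}^\kappa z^i\tau_i(n-\vartheta)
 =\sum_{s\ge0}n^{d-1-s}\op S_s .
$$
The right side is the expansion at $n=\infty$. Every $\op S_s$ lies in
$\CC[z][\vartheta]$. By \eqref{eq:growth},
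$\op S_0=d\cdot(\vartheta-q(z))$ for a polynomial $q$ with $q(0)=0$. Define
$Q$ by $\vartheta Q=q$ and $Q(0)=0$. The coefficient of $n^{d-1+l}$ in the
equation for $\Phi$ gives
$$
 d\cdot e^{Q}\,\vartheta\bigl(e^{-Q}\phi_l\bigr)
 =-\sum_{s=1}^{D-l}\op S_s\phi_{l+s}.
$$
Each $\op S_s$ preserves $e^Q\CC[z]$, and a power series is a polynomial
as soon as its image under $\vartheta$ is one. Descending induction on
$l$, starting at $l=D$, gives $\phi_l\in e^Q\CC[z]$.
\end{proof}

\subsection{The source and the factorization}

With $g$ from \eqref{eq:g} and $q=\vartheta Q$, put
$$
 \op G=x^{-1}g(\op E),\qquad \op K=\op E+q(\op G),\qquad
 \psi_n=e^{Q(\op G)}x^n\quad(n\ge0).
$$
Since $g(0)=0$, the operators $\op G$ and $\op K$ have polynomial
coefficients. As $\op G^jx^n=g_j(n)x^{n-j}$, each $\psi_n$ is a monic
polynomial of degree $n$. This is Horozov's construction \cite{horozov}.
Terms with a negative index are read as zero.

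\begin{lemma}\label{lem:source}
One has $\op K\psi_n=n\psi_n$, and $x,\op E,\op G$ lie in the Fourier
algebra of $\psi$. The recurrence $x\psi=\op J\psi$ holds in every degree.
If $q=0$, then $\op J=\op T$. If $q$ has leading term $q_kz^k$ and
$\sigma=\deg g$, then the lowest term of $\op J$ is
$(-q_k)^\sigma g_{k\sigma-1}(n)\op T^{1-k\sigma}$.
\end{lemma}

\begin{proof}
From $[\op G^j,\op E]=j\op G^j$ one gets
$e^{Q(\op G)}\op Ee^{-Q(\op G)}=\op K$ on $\CC[x]$. Hence
$\op K\psi_n=n\psi_n$. Also $\op G\psi_n=g(n)\psi_{n-1}$. So $\op G$ and
$\op E=\op K-q(\op G)$ are in the Fourier algebra. If $q=0$, then
$\psi_n=x^n$. Otherwise the relation $\op K\op G=\op G(\op K-1)$ gives
$$
 x\op G=g\bigl(\op K-q(\op G)\bigr)=\sum_{j=0}^{k\sigma}\op G^ju_j(\op K),
$$
with polynomials $u_j$ such that $u_0=g$ and
$u_{k\sigma}=(-q_k)^\sigma$. Apply this identity to $\psi_{n+1}$ and
divide by $g(n+1)$, which is nonzero for $n\ge0$.
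\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $\op F=\sum_l\pi_l(\op G)\op K^l$. In
Proposition~\ref{prop:generating}, replace $z$ by $\op G$ and apply both
sides to $x^n$. For large $n$ this gives
$$
 \alpha(n)P_n=\sum_ln^l\pi_l(\op G)\psi_n=\op F\psi_n .
$$
Thus $\op L\op F$ and $\op F\lambda(\op K)$ agree on $\psi_n$ for large
$n$, so they are equal. This proves (ii).

Let $\widehat{\op J}=\sum_sb_s(n)\op T^{-s}$ and
$\op A=\alpha(n)^{-1}\op b^{-1}(\op F)$. Then $P=\op A\psi$, and
multiplication by $x$ gives $\widehat{\op J}\op A=\op A\op J$. So $\op J$
has the same lowest shift $1-m$ as $\widehat{\op J}$. By
Lemma~\ref{lem:source}, $q\ne0$ and $k\sigma=m$. The last coefficient of
the recurrence is $(-q_k)^\sigma g(n)\cdots g(n-m+2)$, which is nonzero
for $n\ge m-1$. The operator $\op K$ has leading term
$q_kx^{m-k}\partial^m$. This proves (i), and comparison of orders in
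$\op L\op F=\op F\lambda(\op K)$ gives $\ord\op L=md$.

For (iii), take a nonsingular point of $\op F$. The local solutions of
$\op Fy=0$ form a space of dimension $\ord\op F$, which is stable under
$\lambda(\op K)$. Choose a nonconstant polynomial $\chi$ such that
$c(\op K)$, with $c=\chi\circ\lambda$, annihilates this space. The
remainder of $c(\op K)$ on right division by $\op F$ also annihilates it,
and has order below $\ord\op F$, so it is zero. Thus $c(\op K)=\op R\op F$
with $\op R\in\CC(x)[\partial]$. Cancelling $\op F$ on the right gives
$$
 \op R\op L=\lambda(\op K)\op R,\qquad \op F\op R=\chi(\op L).
$$
Each $x^i$, $i\ge0$, is $\op L$-finite, so a nonzero polynomial in $\op K$
annihilates $\op Rx^i$. Since $\op K$ is nonsingular away from zero,
$\op Rx^i$ is a Laurent polynomial. Taking $i=0,1,\dots$ in turn shows
that the coefficients of $\op R$ are Laurent polynomials. Hence
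$\op V=\op Rx^M$ lies in $\CC\langle x,\op E\rangle$ for some $M\ge1$, and
$$
 c(\op K)=\op Vx^{-M}\op F .
$$
By Lemma~\ref{lem:source}, the operators $\op V$, $\op F$ and $x^M$ are in
the Fourier algebra of $\psi$, and $\op b^{-1}(c(\op K))=c(n)$.

Finally put $\op B=\op b^{-1}(\op V)\,c(n)^{-1}\alpha(n)$. At large
indices,
$$
 \chi(\op L)\op J^M\psi=\chi(\op L)x^M\psi=\op F\op V\psi
 =\op b^{-1}(\op V)\,\alpha(n)P=\chi(\op L)\op B\op A\psi .
$$
The entries of $(\op J^M-\op B\op A)\psi$ therefore lie in the kernel of
$\chi(\op L)$, and have bounded degree. So $\op J^M=\op B\op A$. Then
$\widehat{\op J}^M\op A=\op A\op J^M=\op A\op B\op A$, whence
$\widehat{\op J}^M=\op A\op B$. This completes \eqref{eq:darboux}, with
$\theta=x^M$.
\end{proof}

As an illustration, take the operator
$\op L=\op E+x^2\partial^4+4x\partial^3$ of \cite{castillo}. Here
$\kappa=2$ and $p_2(z)=(z+1)z(z-1)(z-2)$, so \eqref{eq:g} gives
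$g(z)=z(z+1)$. Then $\tau_2(n)=(n-2)/n$, and \eqref{eq:diff} gives
$\sum_j\Gamma_j(n)z^j=n^{-1}(n-z^2)e^{z^2/2}$. Hence
$\op K=\op E+\op G^2$, $\op F=\op K-\op G^2=\op E$ and
$P_n=n^{-1}\op E\psi_n$.

\section{Irreducible families}

\begin{proof}[Proof of Corollary~\ref{cor:irreducible}]
The relation $\widehat{\op J}\op A=\op A\op J$ shows that Darboux steps
preserve the lowest shift of the recurrence. Every solution from which $P$
can be reached thus has recurrence order $m$, and minimum order at least
$m$ by Theorem~\ref{thm:main}. The source $\psi$ attains this bound. So (a)
and (b) are equivalent, and both mean that $d=1$. Clearly (c) implies
$d=1$. For the converse, normalize $\lambda(n)=n$ and keep the notation of
Section~\ref{sec:sources}.

Let $\mathcal S$ be the ring of finite sums $\sum_{i\in\ZZ}x^if_i(\op E)$,
$f_i\in\CC(z)$, with the rule $f(\op E)x=xf(\op E+1)$. It contains $\op F$
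and $\op R$. Extreme exponents of $x$ add in products. So $\mathcal S$ is a
domain, and the elements with a left inverse are the units
$f(\op E)\op G^i$, $f\ne0$.

Each left ideal $\mathcal S(\op K-\nu)$, $\nu\in\CC$, is maximal. Indeed,
take an element outside it. Left multiplication by a unit brings that
element into $\CC\langle\op G,\op K\rangle$, where it is congruent to a
nonzero polynomial $\pi(\op G)$. Since
$[\pi(\op G),\op K-\nu]=\op G\pi'(\op G)$, a left ideal containing
$\op K-\nu$ and $\pi(\op G)$ contains $\pi'(\op G)$. By iteration it
contains $1$.

Write $\op F=\op F_0\varphi(\op K)$, with $\op F_0\in\mathcal S$ and with
$\varphi$ a polynomial of the largest possible degree. Cancellation gives
$\op L\op F_0=\op F_0\op K$ and $\varphi(\op K)\op R\op F_0=c(\op K)$. So
$\op K$ acts on $\mathcal S/\mathcal S\op F_0$ by right multiplication,
and $c(\op K)$ acts as zero. Every $\op K-\nu$ acts surjectively, because
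$\op F_0$ lies outside the maximal left ideal $\mathcal S(\op K-\nu)$.
Hence the quotient is zero, and $\op F_0=f(\op E)\op G^i$. The component
of $\op L=\op F_0\op K\op F_0^{-1}$ that preserves degree is $\op E+i$, so
$i=0$. Therefore
$$
 \op L=\op E+q\bigl(x^{-1}\tilde g(\op E)\bigr),\qquad
 \tilde g(z)=g(z)f(z-1)/f(z).
$$

It remains to show that $\tilde g$ has no pole. Here
$I_a(z)=q_k^a\prod_{i<ak}\tilde g(z-i)$. For large $a$, the order
$\mu(\nu)\ge0$ of $I_a$ at a given point $\nu$ does not depend on $a$, and
the order of $\tilde g$ at $\nu+1$ is $\mu(\nu+1)-\mu(\nu)$. If
$\mu(\nu)>0$, Lemma~\ref{lem:frobenius} gives an $\op L$-finite element
$y$ with lowest term $x^\nu\ell^{\mu(\nu)-1}$. By Lemma~\ref{lem:ad}, $xy$
is $\op L$-finite, and Lemma~\ref{lem:frobenius} gives
$\mu(\nu+1)\ge\mu(\nu)$. So $\tilde g$ is a polynomial, of the same degree
as $g$.
\end{proof}

\begin{thebibliography}{9}

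\bibitem{abst}
L.~M. Anguas, D. Barrios Rolan\'ia, B. Shapiro and M. Tater,
\emph{Finite-term recurrences in a generalized Bochner--Krall family},
arXiv:2608.21802 (2026).

\bibitem{bhy}
B. Bakalov, E. Horozov and M. Yakimov,
\emph{General methods for constructing bispectral operators},
Phys. Lett. A \textbf{222} (1996), 59--66.

\bibitem{castillo}
K. Castillo,
\emph{Polynomial eigenfunctions and recurrences of fixed length},
arXiv:2611.16547 (2026).

\bibitem{cs}
K. Castillo and B. Shapiro,
\emph{The solution of the Bochner--Krall problem},
arXiv:2611.11742 (2026).

\bibitem{dixmier}
J. Dixmier,
\emph{Sur les alg\`ebres de Weyl},
Bull. Soc. Math. France \textbf{96} (1968), 209--242.

\bibitem{dg}
J.~J. Duistermaat and F.~A. Gr\"unbaum,
\emph{Differential equations in the spectral parameter},
Comm. Math. Phys. \textbf{103} (1986), 177--240.

\bibitem{horozov}
E. Horozov,
\emph{Vector orthogonal polynomials with Bochner's property},
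Constr. Approx. \textbf{48} (2018), 201--234; arXiv:1609.06151.

\bibitem{hst}
E. Horozov, B. Shapiro and M. Tater,
\emph{In search of a higher Bochner theorem},
J. Approx. Theory \textbf{305} (2025); arXiv:1807.01558.

\bibitem{wilson}
G. Wilson,
\emph{Bispectral commutative ordinary differential operators},
J. Reine Angew. Math. \textbf{442} (1993), 177--204.

\end{thebibliography}
\end{document}
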